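\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Critical temperature of the ideal Bose gas in spherically symmetric
traps of any thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed formula, with rigorous error bounds, for the critical number
of ideal bosons in a spherically symmetric trap. It holds at every temperature
and for every continuous confining radial potential that is bounded below, and
it requires only the states of zero angular momentum. For rigid walls it covers
the spherical box, the thick shell and the two-dimensional sphere at once.
Adding one temperature-independent constant reduces the relative error to
$O(N^{-2/3}\sqrt{\ln N})$ at fixed shape, and the absolute error to $O(\ln N)$
atoms in the two-dimensional regime. We prove that the finite-size shift of the
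critical temperature changes sign: for large $N$ it is positive when the ratio
of thickness to radius exceeds $2.407\,N^{-1/8}$, and negative when the ratio is
smaller. At fixed volume and large $N$, the highest critical temperature is
reached by a hollow shell, with a relative gain of $0.670\,N^{-1/4}$, compared
with order $N^{-1/3}\ln N$ for the spherical box.
\end{abstract}

\maketitle

\section{Introduction}

An ideal Bose gas condenses when its excited states can no longer hold all of
its atoms. For $N$ atoms of mass $M$ in a large volume $V$, this happens at the
semi-classical temperature $T_0$ determined by
\begin{equation}
\label{eq:T0}
N=\zeta\,\frac{V}{\lambda_0^3},\qquad \zeta\equiv\zeta(3/2)\approx2.612,
\end{equation}
where $\lambda_0$ is the value at $T_0$ of the thermal wavelength
$\lambda=h/\sqrt{2\pi Mk_BT}$. A finite trap modifies this result. Bubble traps
\cite{zobay}, which have been realized in microgravity \cite{carollo}, are an
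interesting case because their radius and thickness can be very different.

Bereta, Madeira, Caracanhas and Bagnato \cite{bereta} studied the rigid spherical
box and thick shell numerically. They found cumulative state numbers below the
semi-classical ones, and critical temperatures above $T_0$, most visibly for
their thinnest shell. The first observation is P\'olya's inequality, which has
since been proved for balls \cite{flps} and for all spherical shells \cite{li}.
It implies the second observation if the chemical potential is set to $\mu=0$,
as in Ref.~\cite{bereta}. In a finite trap, however, the excited states saturate
when $\mu$ reaches the ground-state energy, and then P\'olya's inequality does
not decide the sign of the shift.

Several parts of this problem are understood. For a rigid cavity of fixed shape,
asymptotic expansions give a positive shift of order $N^{-1/3}\ln N$. They were
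obtained for the cube in Refs.~\cite{grossmann,pathria}, and for smooth cavities,
including the sphere, by Kirsten and Toms \cite{kirsten}. Related results exist
for flat films \cite{barber}. For zero thickness, Tononi and Salasnich
\cite{tononi} derived a formula by replacing the sum over angular momenta with
an integral. Between these limits, soft bubbles were treated semi-classically
in Ref.~\cite{cinti}, and by numerical diagonalization by Rhyno \emph{et al.}
\cite{rhyno}, who found critical temperatures \emph{below} the semi-classical
ones for thin shells; see Ref.~\cite{review} for a review. We are not aware of
a formula with controlled errors that connects these regimes. The known
expansions of the state number \cite{guo} are for fixed radii, and the
heat-kernel bound of Ref.~\cite{vdberg} is useful only at lengths small compared
with the thickness.

In this work we obtain such a formula, Eq.~(\ref{eq:Nstar}). Its error is
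bounded in Eq.~(\ref{eq:general}) for a general radial potential, and in
Eqs.~(\ref{eq:rigid}) and (\ref{eq:sharp}) for rigid walls. These inequalities
have explicit constants and hold at all temperatures. They rest on an estimate
of the one-particle partition function, Eq.~(\ref{eq:Zbound}), whose constant
does not depend on the potential. We then locate the thickness at which the
shift changes sign, Eq.~(\ref{eq:xistar}), and the shell with the highest
critical temperature, Eq.~(\ref{eq:optimum}). Interactions are neglected
throughout.

The text is organized as follows. Section~\ref{sec:bec} defines the critical
number and evaluates it on the surface of a sphere. General radial potentials
are the subject of Sec.~\ref{sec:radial}, and rigid walls of
Sec.~\ref{sec:rigid}. The consequences for the critical temperature are drawn in
Sec.~\ref{sec:temp} and summarized in Sec.~\ref{sec:summary}. Three technical
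estimates are proved in the Appendices.

\section{Bose-Einstein condensation}
\label{sec:bec}

\subsection{Critical number}
\label{sec:Nc}

We use units with $\hbar^2/(2M)=1$, so that $\beta=1/(k_BT)=\lambda^2/(4\pi)$ is
a squared length. Let $E_1$ be the ground-state energy and $Z(t)=\Tr e^{-tH}$
the one-particle partition function. The largest mean number of excited atoms is
\begin{equation}
\label{eq:Nc}
N_c=\sum_{E>E_1}\frac{1}{e^{\beta(E-E_1)}-1}=\sum_{m=1}^\infty F(m\beta),
\qquad F(t)=e^{tE_1}Z(t)-1,
\end{equation}
where levels are repeated according to their degeneracy. It increases from zero
to infinity with $T$. As in Ref.~\cite{rhyno}, we define $T_c$ by $N_c(T_c)=N$.

A standard argument shows that $N_c$ marks the onset of condensation at fixed
$N$ (see Refs.~\cite{suto,chatterjee} for related results). Let $Y$ be a sum of
independent geometric variables, one for each excited state, with ratios
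$e^{-\beta(E-E_1)}$. Its mean is $N_c$, and its variance obeys
\begin{equation}
\label{eq:sigma}
\sigma^2\leqslant\beta^{-2}\sum_{E>E_1}(E-E_1)^{-2}.
\end{equation}
In the canonical ensemble the number of excited atoms is distributed as $Y$
conditioned on $Y\leqslant N$. If $N>N_c$, the Cauchy-Schwarz and Cantelli
inequalities give, for the mean ground-state occupation $N_0$,
\begin{equation}
\label{eq:canonical}
0\leqslant N_0-(N-N_c)\leqslant
\sigma\sqrt{\frac{\Pr(Y>N)}{\Pr(Y\leqslant N)}}
\leqslant\frac{\sigma^2}{N-N_c}.
\end{equation}
Moreover $N_0=\sum_{k\geqslant1}\Pr(Y\leqslant N-k)/\Pr(Y\leqslant N)$ is
nondecreasing in $N$, because a convolution of geometric sequences is
log-concave. Comparing with $N=\lceil N_c+\sigma\rceil$, we see that $N_0$ is
within $2\sigma+1$ of $\max(N-N_c,0)$ for every $N$.

\subsection{Particles on a sphere}

On the unit sphere the levels are $\varepsilon_l=l(l+1)$, with degeneracy
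$2l+1$. For any convex function $f\geqslant0$,
\begin{equation}
\label{eq:quad}
\int_0^{L(L+1)}\!f(x)\,dx-f(0)\leqslant\sum_{l=1}^L(2l+1)f(\varepsilon_l)
\leqslant\int_{1/2}^{(L+1)^2}\!f(x)\,dx.
\end{equation}
The left inequality follows from the trapezoidal rule on the intervals
$[\varepsilon_l,\varepsilon_{l+1}]$. The right one follows from the midpoint
rule on $[l^2-\frac12,(l+1)^2-\frac12]$. For the partition function
$\Theta(\tau)=\sum_{l\geqslant0}(2l+1)e^{-\tau\varepsilon_l}$ we obtain
\begin{equation}
\label{eq:Theta}
\frac1\tau\leqslant\Theta(\tau)\leqslant1+\frac{e^{-\tau/2}}{\tau}.
\end{equation}

The critical number on a sphere of radius $r$ is $N_{\rm sph}(\beta/r^2)$, where
$N_{\rm sph}(\tau)=\sum_{l\geqslant1}(2l+1)/(e^{\tau\varepsilon_l}-1)$. Let us
define
\begin{equation}
B(y)=-\ln(1-e^{-y}),\qquad
\varphi(y)=\frac1y-\frac1{e^y-1},\qquad
c=e^{1-2\gamma}\approx0.857,
\end{equation}
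with $\gamma$ the Euler constant. We have $0<\varphi(y)\leqslant\min(1/2,1/y)$,
and $\varphi$ is convex because $(\sinh u/u)^3\geqslant\cosh u$. Since
$B(c\tau)/\tau=\int_c^\infty dx/(e^{\tau x}-1)$, the difference
$N_{\rm sph}(\tau)-B(c\tau)/\tau$ is the limit as $L\to\infty$ of
\begin{equation}
\frac1\tau\left[\sum_{l=1}^L\frac{2l+1}{l(l+1)}-\ln\frac{L^2}{c}\right]
-\left[\sum_{l=1}^L(2l+1)\varphi(\tau\varepsilon_l)
-\int_c^{L^2}\!\varphi(\tau x)\,dx\right].
\end{equation}
The sum in the first bracket is $2\ln L+2\gamma-1+o(1)$, where $2\gamma-1$ is
the familiar regularized trace of the inverse Laplacian on the sphere. Our
choice of $c$ makes this bracket tend to zero. By Eq.~(\ref{eq:quad}), the limit
of the second bracket lies between $-1/2$ and $1/4$. Hence, for all $\tau>0$,
\begin{equation}
\label{eq:sphere}
\left|N_{\rm sph}(\tau)-\frac{B(c\tau)}{\tau}\right|\leqslant\frac12.
\end{equation}
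The formula of Refs.~\cite{tononi,bereta} has $2$ in place of $c$. For small
$\tau$ it misses about $0.85/\tau$ atoms, whereas Eq.~(\ref{eq:sphere}) is
correct to half an atom.

\section{Spherically symmetric potentials}
\label{sec:radial}

\subsection{The radial problem}

Let us consider a potential $U(r)$ that is continuous and bounded below on
$a<r<b$, with $0\leqslant a<b\leqslant\infty$. The wave function vanishes at any
walls, and we assume that $\int_a^b(1+r^2)e^{-tU(r)}dr$ is finite for all $t>0$,
which makes the traces below finite. This class includes the rigid box and
shell, the harmonic trap, and the dressed bubble potential of
Ref.~\cite{rhyno}. Separation of variables gives
\begin{equation}
Z(t)=\sum_{l=0}^\infty(2l+1)\Tr e^{-tH_l},\qquad
H_l=-\frac{d^2}{dr^2}+U(r)+\frac{\varepsilon_l}{r^2},
\end{equation}
with Dirichlet conditions. We denote the levels of $H_0$ by $E_1<E_2<\cdots$
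and its normalized eigenfunctions by $u_n$, and we set
\begin{equation}
\Delta_n=E_n-E_1,\qquad r_n^2=\int_a^b r^2u_n^2\,dr,\qquad
Z_0(t)=\sum_{n\geqslant1}e^{-tE_n}.
\end{equation}

\subsection{Partition function}

We will show that, for every such potential and all $t>0$,
\begin{equation}
\label{eq:Zbound}
-C\,Z_0(t)\leqslant Z(t)-\frac1t\sum_{n\geqslant1}r_n^2e^{-tE_n}\leqslant Z_0(t),
\end{equation}
with $C=157$ in general and $C=\pi^2/3$ when $U=0$ between rigid walls. In other
words, each radial level acts as the bottom of a two-dimensional band with
density of states $r_n^2$, up to a bounded number of states per band in the
thermal average.

We start from the Feynman-Kac formula \cite{simon},
\begin{equation}
\Tr e^{-tH_l}=\int_a^b\frac{dr}{\sqrt{4\pi t}}\;
\mathbb{E}\left[\mathbf 1_{\{a<\omega<b\}}
\exp\left(-\int_0^t\Big(U(\omega_s)+\frac{\varepsilon_l}{\omega_s^2}\Big)ds\right)\right].
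\end{equation}
Here $\omega_s=r+X_s$, and $X_s$ is a Brownian bridge with variance $2s(1-s/t)$.
Dividing the $l=0$ weight by $Z_0(t)$ defines a probability measure on closed
paths, whose average we write as $\langle\cdots\rangle$. At each time $s$, the
position $\omega_s$ has density $Z_0^{-1}\sum_ne^{-tE_n}u_n^2$. With a bar
denoting the time average along a path, the sum over $l$ gives the identity
\begin{equation}
\label{eq:path}
Z(t)=Z_0(t)\,\Big\langle\Theta\big(t\,\overline{\omega^{-2}}\big)\Big\rangle.
\end{equation}

By Eq.~(\ref{eq:Theta}), the quantity being averaged lies between
$\mathcal H/t$ and $\mathcal H/t+1$, where $\mathcal H=1/\overline{\omega^{-2}}$
is the harmonic mean of $\omega^2$. The arithmetic mean
$\mathcal A=\overline{\omega^2}$ satisfies
$Z_0\langle\mathcal A\rangle=\sum_nr_n^2e^{-tE_n}$. To compare the two means we
use an inequality of Shisha and Mond \cite{shisha}. If
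$\omega_-\leqslant\omega\leqslant\omega_+$, then
$\omega^2+\omega_-^2\omega_+^2/\omega^2\leqslant\omega_-^2+\omega_+^2$.
Averaging this, and using
$\mathcal H+\omega_-^2\omega_+^2/\mathcal H\geqslant2\omega_-\omega_+$, we find
\begin{equation}
\label{eq:means}
0\leqslant\mathcal A-\mathcal H\leqslant(\omega_+-\omega_-)^2.
\end{equation}
Thus Eq.~(\ref{eq:Zbound}) follows once the range $D=\max\omega-\min\omega$ of
the path is shown to obey
\begin{equation}
\label{eq:range}
\langle D^2\rangle\leqslant Ct.
\end{equation}

For rigid walls a distance $\delta=b-a$ apart, the integral over $r$ gives each
bridge the weight $\max(\delta-D,0)$. This weight decreases with $D$, so by
Chebyshev's correlation inequality $\langle D^2\rangle$ is at most its value for
a free bridge, which is $\pi^2t/3$ \cite{feller}. The general case is proved in
Appendix~\ref{app:range}.

\subsection{Critical number}

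Our formula for the critical number is
\begin{equation}
\label{eq:Nstar}
N_*=\frac{r_1^2}{\beta}\,B\!\left(\frac{c\beta}{r_1^2}\right)
+\sum_{n\geqslant2}\frac{r_n^2}{\beta}\,B(\beta\Delta_n).
\end{equation}
To state its error, let $\nu=\sum_{n\geqslant2}(e^{\beta\Delta_n}-1)^{-1}$ be the
number of excited atoms with $l=0$. We also need two nonnegative measures of the
squared width of the ground state,
\begin{equation}
v=\int r^2\ln\frac{r^2}{r_1^2}\,u_1^2\,dr,\qquad
w=r_1^2-\tilde r^2,\qquad
\frac1{\tilde r^{2}}=\int\frac{u_1^2}{r^2}\,dr,
\end{equation}
the last integral being finite by Hardy's inequality. Finally, for any
$t_0\geqslant1/\Delta_2$, let
\begin{equation}
\label{eq:W}
W=(C+1)t_0+2\sum_{n\geqslant2}r_n^2e^{-t_0\Delta_n}
+\frac{3w}{2}\left[1+\ln\left(1+\frac{4r_1^2}{t_0}\right)\right].
\end{equation}
We will prove that, at every temperature,
\begin{equation}
\label{eq:general}
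-C\nu-\frac W\beta-\frac12\leqslant N_c-N_*\leqslant\nu+\frac v\beta+\frac12.
\end{equation}

Let us introduce
\begin{equation}
\vartheta(t)=\sum_{n\geqslant2}e^{-t\Delta_n},\qquad
P(t)=\frac1t\sum_{n\geqslant2}r_n^2e^{-t\Delta_n}.
\end{equation}
Summed over $t=\beta,2\beta,\ldots$, these give $\nu$ and the second term of
Eq.~(\ref{eq:Nstar}), respectively. Equation~(\ref{eq:Zbound}) becomes
\begin{equation}
\label{eq:Fbound}
-C\vartheta(t)-C-1\leqslant F(t)-\frac{r_1^2}{t}-P(t)\leqslant\vartheta(t).
\end{equation}

We begin with the upper bound. Since $\Theta$ is convex, Jensen's inequality can
be applied to the time average in Eq.~(\ref{eq:path}), as in
Ref.~\cite{symanzik}. Using Eq.~(\ref{eq:Theta}) for the terms with
$n\geqslant2$, we get
\begin{equation}
F(t)\leqslant\int\big[\Theta(t/r^2)-1\big]u_1^2\,dr+P(t)+\vartheta(t).
\end{equation}
We sum over $t=m\beta$ and apply Eq.~(\ref{eq:sphere}). The first term then
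contributes at most $\frac12+\int f(r^2)u_1^2\,dr$, where
$f(y)=(y/\beta)B(c\beta/y)$. Because $B''(x)\leqslant1/x^2$, we have
$f''(y)\leqslant1/(\beta y)$, so $f(y)-(y/\beta)\ln y$ is concave. Therefore
$\int f(r^2)u_1^2\,dr\leqslant f(r_1^2)+v/\beta$, which proves the upper bound.

For the lower bound we treat short and long times separately. There are at most
$t_0/\beta$ terms with $t=m\beta\leqslant t_0$. For these,
Eqs.~(\ref{eq:Fbound}) and (\ref{eq:Theta}) give
\begin{equation}
\label{eq:short}
F(t)\geqslant\Theta(t/r_1^2)-1+P(t)-C\vartheta(t)-(C+1).
\end{equation}
For $t>t_0$ we take $u_1$ as a trial function for $H_l$. The lowest level of
$H_l$ is then at most $E_1+\varepsilon_l/\tilde r^2$, so that
$F(t)\geqslant\Theta(t/\tilde r^2)-1$. The inequality
$\varepsilon e^{-\tau\varepsilon/2}\leqslant2/(e\tau)$ and Eq.~(\ref{eq:Theta})
give $-\Theta'(\tau)\leqslant4e^{-\tau/4}/(e\tau^2)$. Integrating
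$\partial_y\Theta(t/y)$ from $\tilde r^2$ to $r_1^2$, we obtain
\begin{equation}
\label{eq:long}
F(t)\geqslant\Theta(t/r_1^2)-1-\frac{3w}{2t}\,e^{-t/(4r_1^2)}.
\end{equation}
Now let $m_1$ be the first integer with $m_1\beta>t_0$. For $E>0$,
\begin{equation}
\label{eq:tails}
\sum_{m\geqslant m_1}\frac{e^{-m\beta E}}{m}\leqslant
\min\left\{1+\ln\Big(1+\frac1{t_0E}\Big),\;
e^{-t_0E}\Big(1+\frac1{t_0E}\Big)\right\}.
\end{equation}
The first bound comes from comparison with an integral and
$e^{-s}\leqslant1/(1+s)$. The second comes from replacing $1/m$ by $1/m_1$ and
using $(1-e^{-y})^{-1}\leqslant1+1/y$.

We add Eqs.~(\ref{eq:short}) and (\ref{eq:long}) over $m$. The terms
$\Theta(t/r_1^2)-1$ sum to $N_{\rm sph}(\beta/r_1^2)\geqslant f(r_1^2)-\frac12$.
The first bound in Eq.~(\ref{eq:tails}), with $E=1/(4r_1^2)$, controls the last
term of Eq.~(\ref{eq:long}). The second, with $E=\Delta_n$, controls the terms
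$P(m\beta)$ with $m\geqslant m_1$, which are absent from Eq.~(\ref{eq:long}).
Together with $(C+1)t_0/\beta$, these losses add up to at most $W/\beta$, and
Eq.~(\ref{eq:general}) is proved.

The harmonic trap $U=r^2$ provides a check. There $E_n=4n-1$ and $r_n^2=E_n/2$,
and Eq.~(\ref{eq:general}) yields
$N_c=\zeta(3)/(8\beta^3)+3\zeta(2)/(8\beta^2)+O(\beta^{-1}\ln\beta^{-1})$ as
$\beta\to0$. This is the known result, including its finite-size correction
\cite{ketterle}.

\section{Spherical box and thick shell}
\label{sec:rigid}

\subsection{Explicit formula}

Let us now take $U=0$ between rigid walls, the spherical box being the case
$a=0$. We write
\begin{equation}
\delta=b-a,\quad R=\frac{a+b}2,\quad \bar r^2=R^2+\frac{\delta^2}{12},\quad
\Lambda=1+\ln\frac b\delta.
\end{equation}
The volume is $V=4\pi\bar r^2\delta$ and the total wall area is
$S=8\pi(R^2+\delta^2/4)$. The $u_n$ are sine functions, so no Bessel zeros are
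needed:
\begin{equation}
\label{eq:levels}
\Delta_n=\frac{\pi^2(n^2-1)}{\delta^2},\qquad
r_n^2=\bar r^2-\frac{\delta^2}{2\pi^2n^2}.
\end{equation}

The error terms are easily bounded. First,
$\beta\nu\leqslant\sum_{n\geqslant2}1/\Delta_n=3\delta^2/(4\pi^2)$. Next,
$\ln y\leqslant y-1$ shows that $v$ is at most the variance of $r^2$ divided by
$r_1^2$, so $v\leqslant(b^2-a^2)^2/(4R^2)=\delta^2$. Equation~(\ref{eq:means}),
with the average taken over $u_1^2$, gives $w\leqslant\delta^2$. For
$t_0=\Lambda\delta^2$, the three terms of Eq.~(\ref{eq:W}) are then at most
$4.29\Lambda\delta^2$, $0.01\delta^2$ and $3.92\Lambda\delta^2$. Hence, for all
radii and temperatures,
\begin{equation}
\label{eq:rigid}
|N_c-N_*|\leqslant\frac12+\frac{9\Lambda\delta^2}{\beta}.
\end{equation}

Almost all of this error is exactly proportional to the temperature. Indeed,
$N_*=\sum_mF_*(m\beta)$ with $F_*(t)=r_1^2e^{-ct/r_1^2}/t+P(t)$. Since
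$n^2-1\geqslant(n-1)^2$, we have $\vartheta(t)\leqslant\delta/\sqrt{4\pi t}$, and
Eq.~(\ref{eq:Fbound}) shows that $G=F-F_*$ obeys
\begin{equation}
\label{eq:G}
|G(t)|\leqslant4.3+3.3\,\frac{\delta}{\sqrt{4\pi t}}.
\end{equation}
As $G$ also decays exponentially, the integral
\begin{equation}
K=\int_0^\infty G(t)\,dt
\end{equation}
converges. It does not depend on $T$, and $K/b^2$ is a function of $a/b$ alone.
In Appendix~\ref{app:sum} we compare $\sum_mG(m\beta)$ with this integral and
prove that
\begin{equation}
\label{eq:sharp}
\left|N_c-N_*-\frac K\beta\right|\leqslant9p+15\,\frac\delta\lambda\sqrt p,
\qquad
p=2+\left\lceil\frac{\ln(1+2b^2/\beta)}{\ln2\pi}\right\rceil,
\end{equation}
again for all radii and temperatures. Letting $\beta\to0$ in
Eqs.~(\ref{eq:rigid}) and (\ref{eq:sharp}) gives $|K|\leqslant9\Lambda\delta^2$.

\subsection{Wavelengths below the thickness}

From now on, constants implied by $O(\cdots)$ are absolute unless the shape is
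said to be fixed. For $\lambda\leqslant\delta$, the sum in Eq.~(\ref{eq:Nstar})
is evaluated in Appendix~\ref{app:bose}, with the result
\begin{equation}
\label{eq:expansion}
N_*=\frac{\zeta V}{\lambda^3}
+\frac{S}{2\lambda^2}\ln\frac{\sqrt\pi\,\lambda}{2\delta}
+\frac{4\pi Q}{\lambda^2}+O\!\left(\frac{b^2}{\lambda\delta}\right),
\end{equation}
where
\begin{equation}
\label{eq:Q}
Q=r_1^2\ln\frac{\pi^2r_1^2}{c\,\delta^2}-\bar r^2\ln\pi
+\frac{\delta^2}{2\pi^2}\sum_{n\geqslant2}\frac{\ln(n^2-1)}{n^2}.
\end{equation}
At fixed shape, Eq.~(\ref{eq:sharp}) shows that the same expansion holds for
$N_c$ as $\lambda\to0$, with $Q$ replaced by $Q+K$ and a remainder
$O((b/\lambda)\sqrt{\ln(b/\lambda)})$.

To let the shape vary, note that $r_1^2$, $\bar r^2$ and $S/(8\pi)$ all equal
$R^2+O(\delta^2)$. Therefore
$Q=(S/8\pi)\ln[\pi R^2/(c\delta^2)]+O(\Lambda\delta^2)$. Using
Eq.~(\ref{eq:rigid}), we find, for every shell with $\lambda\leqslant\delta$,
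\begin{equation}
\label{eq:uniform}
N_c=\frac{\zeta V}{\lambda^3}+\frac{S}{2\lambda^2}
\left[\ln\frac{\kappa\lambda R^2}{\delta^3}
+O\!\left(\frac\lambda\delta+\frac{\Lambda\delta^2}{R^2}\right)\right],
\qquad \kappa=\frac{\pi^{3/2}}{2c}\approx3.249.
\end{equation}
The logarithm combines two effects. The walls remove states and contribute
$\ln(\lambda/\delta)$. The slow angular modes of the lowest band hold additional
atoms and contribute $\ln(R^2/\delta^2)$.

\section{Critical temperature}
\label{sec:temp}

\subsection{Three-dimensional systems}

The ratio $T_c/T_0$ depends only on $N$ and on the aspect ratio
$\xi=\delta/R\in(0,2]$. Let us define
\begin{equation}
\label{eq:xistar}
\xi_*=\left(\frac{4\pi\zeta\kappa^3}{N}\right)^{1/8}\approx2.407\,N^{-1/8}.
\end{equation}
Equation~(\ref{eq:T0}) can then be written as
\begin{equation}
\label{eq:scaling}
\frac{\kappa\lambda_0R^2}{\delta^3}
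=\left(\frac{\xi_*}{\xi}\right)^{8/3}\left(1+\frac{\xi^2}{12}\right)^{1/3}.
\end{equation}
We claim that for every $\epsilon\in(0,1)$ and all sufficiently large $N$,
\begin{equation}
\label{eq:sign}
\begin{cases}
T_c>T_0&\text{for all }\xi\geqslant(1+\epsilon)\xi_*,\\
T_c<T_0&\text{for all }\xi\leqslant(1-\epsilon)\xi_*.
\end{cases}
\end{equation}

Since $N_c$ increases with $T$, it suffices to find the sign of $N_c(T_0)-N$
along an arbitrary sequence of shells with $N\to\infty$. If
$\lambda_0\leqslant\delta$, Eqs.~(\ref{eq:uniform}) and (\ref{eq:scaling}) give
\begin{equation}
N_c(T_0)-N=\frac{4S}{3\lambda_0^2}\left[\ln\frac{\xi_*}{\xi}
+O\!\left(\frac{\lambda_0}{\delta}+\Lambda\xi^2\right)\right].
\end{equation}
The error in the bracket is bounded. It tends to zero if $\xi/\xi_*$ stays
between two positive constants, while the logarithm diverges if $\xi/\xi_*$
tends to zero or infinity. In each case the logarithm decides the sign.

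If $\lambda_0>\delta$, then $\xi=O(N^{-1/2})$ and
$N\leqslant\zeta\bar r^2/\beta$ at $T_0$. Thus $a/\bar r\to1$ and
$a^2/\beta\to\infty$. The trial function $u_1$ gives
$N_c\geqslant N_{\rm sph}(\beta/a^2)$, which by Eq.~(\ref{eq:sphere}) grows as
$(a^2/\beta)\ln(a^2/\beta)$ and eventually exceeds $N$. This completes the proof
of Eq.~(\ref{eq:sign}).

We can also find the size of the shift. Suppose that
$\eta=(\lambda_0/\delta)[1+\ln^2(\xi/\xi_*)]$ tends to zero. Since
$2\leqslant S\delta/V\leqslant3$, the second term of Eq.~(\ref{eq:uniform}) is
relatively small near $T_0$, and monotonicity gives $T_c/T_0\to1$. Expanding the
equation $N_c=N$ about $\lambda_0$ then yields
\begin{equation}
\label{eq:shift}
\frac{T_c-T_0}{T_0}=\frac{8S\lambda_0}{9\zeta V}
\left[\ln\frac{\xi}{\xi_*}+O(\eta+\Lambda\xi^2)\right].
\end{equation}
At fixed shape the leading term is $S\lambda_0\ln N/(9\zeta V)$. This agrees with
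Ref.~\cite{kirsten} when the ground-state occupation used there to define the
transition is of order $N^{2/3}$.

Let us now maximize $T_c$ at fixed $N$ and $V$, which fixes $T_0$. Shells with
$\xi\leqslant\xi_*/2$ are excluded by Eq.~(\ref{eq:sign}). For the others,
$\eta=O(N^{-1/4})$ uniformly, and in terms of $y=\xi/\xi_*$,
\begin{equation}
\frac{T_c-T_0}{T_0}=\frac{16\,\xi_*^2}{9\zeta\kappa}\,y^{-2/3}
\big[\ln y+O(\eta+\Lambda\xi^2)\big]\big[1+O(\xi^2)\big].
\end{equation}
The error terms are bounded, and they vanish as $N\to\infty$ for bounded $y$.
The function $y^{-2/3}\ln y$ tends to zero at infinity and has a unique maximum,
$3/(2e)$, at $y=e^{3/2}$. Hence, as $N\to\infty$,
\begin{equation}
\label{eq:optimum}
\xi_{\rm opt}\sim e^{3/2}\xi_*\approx10.8\,N^{-1/8},\qquad
\max_\xi\frac{T_c-T_0}{T_0}\sim\frac{8\,\xi_*^2}{3e\zeta\kappa}
\approx0.670\,N^{-1/4}.
\end{equation}
The best shell is therefore hollow, and its gain is of larger order than that of
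any fixed shape. This limit is approached slowly, since $e^{3/2}\xi_*<1$ requires
$N\gtrsim2\times10^8$. For smaller clouds one should use
Eqs.~(\ref{eq:rigid}) and (\ref{eq:sharp}) directly.

It is useful to compare these shifts with the width of the transition. The
levels of $H_l$ are at least $E_n+\varepsilon_l/b^2$. Using this in
Eq.~(\ref{eq:sigma}), together with
$\sum_{l\geqslant1}(2l+1)/\varepsilon_l^2=1$ and Eq.~(\ref{eq:quad}), gives
$\sigma\leqslant1.1\,b^2/\beta$. The width is thus $O(S/\lambda^2)$ atoms, and
the shift exceeds it when $|\ln(\xi/\xi_*)|$ is large. The exponent $1/8$ is
consequently the same for any definition of $T_c$ within this window, while the
prefactors refer to the definition of Sec.~\ref{sec:Nc}. They still have a direct
meaning below $T_c$, where Eq.~(\ref{eq:canonical}) identifies $N_c$ with the
number of thermal atoms.

\subsection{From 3D to 2D}

As the thickness falls below $\lambda$, the terms with $n\geqslant2$ in
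Eq.~(\ref{eq:Nstar}) become exponentially small. What remains is the formula of
Eq.~(\ref{eq:sphere}) for a sphere of radius $r_1$. No matching of regimes is
needed, because Eqs.~(\ref{eq:rigid}) and (\ref{eq:sharp}) hold throughout the
crossover.

These bounds carry over to the temperature. Each term of $N_c(T)/T$ increases
with $T$. Therefore, if $|N_c(T_*)-N|\leqslant\epsilon N$ at some temperature
$T_*$, with $\epsilon<1$, then
\begin{equation}
\label{eq:enclosure}
\frac{T_*}{1+\epsilon}\leqslant T_c\leqslant\frac{T_*}{1-\epsilon}.
\end{equation}
Solving $N_*+K/\beta=N$ thus gives $T_c$ with relative error
$O(N^{-2/3}\sqrt{\ln N})$ at fixed shape. For thin shells with
$\delta\leqslant\lambda$, the relative error is $O(N^{-1}\ln N)$.

As an example, let us take the thinner shell of Ref.~\cite{bereta}, with
$a=14\,\mu$m, $b=15\,\mu$m and $N=10^5$. At $T_0$ we have
$\beta\approx0.01339\,\mu\mathrm{m}^2$. The equation $N_*=N$, in which only the
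terms $n\leqslant6$ matter, gives $\beta\approx0.0217\,\mu\mathrm{m}^2$.
Equation~(\ref{eq:rigid}) gives $\epsilon<0.016$, so that
\begin{equation}
0.60<T_c/T_0<0.63
\end{equation}
for any atomic species. The opposite sign reported in Ref.~\cite{bereta} comes
from setting $\mu=0$. With that choice the ground state holds only about seven
atoms at $T_0$, and the excited states are far from saturation. Our sign agrees
with the numerical results for soft bubbles in Ref.~\cite{rhyno}.

\section{Summary}
\label{sec:summary}

We have expressed the critical number of a spherically symmetric trap as a
single sum over its states of zero angular momentum, with explicit error bounds
at all temperatures. For rigid walls the sum is elementary, and it connects the
spherical box to the two-dimensional sphere. The remaining correction of order
$T$ is fixed by the constant $K$. We have given $K$ as a convergent integral and
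bounded it, but we have not found it in closed form.

Although the cumulative state number of every shell lies below the
semi-classical one, the shift of the critical temperature has either sign. The
change occurs at $\delta^3\sim\kappa\lambda_0R^2$, where the shell is still many
thermal wavelengths thick. The largest critical temperature at fixed volume is
reached on the same scale. How interactions modify this balance remains open.

\appendix

\section{Range of a closed path}
\label{app:range}

Here we prove Eq.~(\ref{eq:range}) for a general potential. The first step is
the Gaussian domination argument of Fr\"ohlich, Simon and Spencer \cite{fss},
applied in imaginary time. We claim that, for a real step function $k(s)$ with
jumps at dyadic fractions of $t$,
\begin{equation}
\label{eq:domination}
\Big\langle\exp\int_0^tk\,d\omega\Big\rangle\leqslant\exp\int_0^tk^2\,ds.
\end{equation}

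Suppose first that $b$ is finite. Divide $[0,t]$ into $J$ steps of length $\tau$,
where $J$ is a large power of two, and let $k_j$ be the value of $k$ on step $j$.
Let $\psi=e^{-\tau U}$ on $(a,b)$ and $\psi=0$ elsewhere, and let
$g(y)=e^{-y^2/(4\tau)}/\sqrt{4\pi\tau}$. With $x_{J+1}=x_1$, the discretized path
integral is
\begin{equation}
I(k)=\int\prod_{j=1}^Jg(x_{j+1}-x_j)\,e^{k_j(x_{j+1}-x_j)}\,\psi(x_j)\,dx_j.
\end{equation}
Completing the square gives $g(y)e^{ky}=e^{\tau k^2}g(y-2\tau k)$. Hence
\begin{equation}
I(k)=e^{\tau\sum_jk_j^2}\,\Tr\prod_{j=1}^JA^\dagger\mathcal T_jA,\qquad
A=e^{(\tau/2)\partial_x^2}\,\psi^{1/2},
\end{equation}
where the $\mathcal T_j$ are translations on $L^2(\mathbb R)$. They are unitary,
so H\"older's inequality for traces bounds the last trace by
$\Tr(A^\dagger A)^J=I(0)$. Dominated convergence as $J\to\infty$ gives
Eq.~(\ref{eq:domination}). The case $b=\infty$ follows by monotone convergence.

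The second step is L\'evy's midpoint construction. At level $i\geqslant0$, divide
$[0,t]$ into $2^i$ equal intervals. Let $d_{ij}$ be the value of $\omega$ at the
midpoint of interval $j$, minus the mean of its values at the two endpoints.
The function $\omega_s-\omega_0$ is the uniformly convergent sum of the $d_{ij}$
times tent functions of height one. The tents of a given level do not overlap,
so
\begin{equation}
D\leqslant2\sum_{i\geqslant0}\max_j|d_{ij}|.
\end{equation}
Taking $k=\pm\alpha/2$ on the two halves of an interval in
Eq.~(\ref{eq:domination}) gives
$\langle e^{\alpha d_{ij}}\rangle\leqslant e^{\alpha^2s_i/2}$ for all real
$\alpha$, with $s_i=2^{-i-1}t$. The probability that $\max_j|d_{ij}|>y$ is
therefore at most $\min(1,2^{i+1}e^{-y^2/(2s_i)})$. Integrating this bound,
\begin{equation}
\big\langle\max_jd_{ij}^2\big\rangle\leqslant2^{-i}t\,[1+(i+1)\ln2].
\end{equation}
The weights $2^{-i/2}$ sum to $2+\sqrt2$, and the weighted mean of $i+1$ is also
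$2+\sqrt2$. Minkowski's inequality and the concavity of the square root now give
\begin{equation}
\langle D^2\rangle\leqslant4(2+\sqrt2)^2\big[1+(2+\sqrt2)\ln2\big]\,t<157\,t.
\end{equation}

\section{Comparison of a sum with an integral}
\label{app:sum}

The left-hand side of Eq.~(\ref{eq:sharp}) is the absolute value of
\begin{equation}
\sum_{m\geqslant1}G(m\beta)-\int_0^\infty G(s\beta)\,ds.
\end{equation}
We split $G(s\beta)$ with the factors $1-\chi(s)$ and $\chi(s)$, where
$\chi(s)=\int_0^su^{p-1}e^{-u}du/(p-1)!$. Notice that $p\geqslant3$, and put
$z=\delta/\lambda$.

By Eq.~(\ref{eq:G}), the first part is bounded in absolute value by the
decreasing function $[1-\chi(s)](4.3+3.3z/\sqrt s)$, whose sum is at most its
integral. We have $\int_0^\infty(1-\chi)\,ds=p$ and, by Jensen's inequality,
$\int_0^\infty(1-\chi)s^{-1/2}ds\leqslant2\sqrt p$. The sum and the integral of
this part together contribute at most $8.6p+13.2z\sqrt p$.

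For the second part we use that $F$ and $F_*$ are Laplace transforms of positive
measures on $(0,\infty)$. The Laplace transform of $\chi$ is $y^{-1}(1+y)^{-p}$.
For a single exponential with $y>0$, Poisson summation therefore gives
\begin{align}
\left|\sum_{m\geqslant1}\chi(m)e^{-my}-\int_0^\infty\chi(s)e^{-sy}ds\right|
&\leqslant\sum_{j\neq0}\frac1{|y+2\pi ij|\,|1+y+2\pi ij|^p}\nonumber\\
&\leqslant\frac{(2\pi)^{2-p}}{(1+y)^2}
=(2\pi)^{2-p}\int_0^\infty se^{-s}e^{-sy}ds.
\end{align}
Equation~(\ref{eq:Fbound}) and $r_n\leqslant b$ imply
$F+F_*\leqslant2b^2(1+\vartheta)/t+\vartheta$, and we know that
$\vartheta(s\beta)\leqslant z/\sqrt s$. Integrating over the two measures, the
second part contributes at most
\begin{equation}
(2\pi)^{2-p}\int_0^\infty se^{-s}(F+F_*)(s\beta)\,ds
\leqslant(2\pi)^{2-p}\Big(1+\frac{2b^2}{\beta}\Big)(1+\sqrt\pi z)
\leqslant1+\sqrt\pi z,
\end{equation}
by the choice of $p$. For $p\geqslant3$ the two contributions add up to less than
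$9p+15z\sqrt p$.

\section{Bose sums}
\label{app:bose}

Let $x=\pi^2\beta/\delta^2=\pi\lambda^2/(4\delta^2)\leqslant\pi/4$, so that
$\beta\Delta_n=x(n^2-1)$. The Mellin transform of $\sum_{n\geqslant1}B(xn^2)$ is
$\Gamma(s)\zeta(s+1)\zeta(2s)$. We move the inversion contour to
$\operatorname{Re}s=-1/2$, past the simple pole at $s=1/2$ and the double pole at
$s=0$. Using $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\ln2\pi$,
\begin{equation}
\sum_{n\geqslant1}B(xn^2)=\frac{\zeta\delta}{\lambda}+\frac12\ln x-\ln2\pi
+O(\sqrt x).
\end{equation}

Next, write $B(y)=-\ln y+q(y)$, where $q'=\varphi$ and
$0\leqslant q(y)\leqslant\ln(1+y)$. We have $\prod_{n\geqslant2}n^2/(n^2-1)=2$ and
\begin{equation}
0\leqslant\sum_{n\geqslant2}\big[q(xn^2)-q(x(n^2-1))\big]
\leqslant\sum_{n\geqslant2}\min\Big(\frac x2,\frac1{n^2-1}\Big)=O(\sqrt x).
\end{equation}
Removing the term $B(x)=-\ln x+O(x)$, we arrive at
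\begin{equation}
\sum_{n\geqslant2}B(x(n^2-1))=\frac{\zeta\delta}{\lambda}+\frac32\ln x-\ln\pi
+O(\sqrt x).
\end{equation}
Similarly, because $\sum_nn^{-2}\ln(1+xn^2)=O(\sqrt x)$,
\begin{equation}
\sum_{n\geqslant2}\frac{B(x(n^2-1))}{n^2}
=-\Big(\frac{\pi^2}6-1\Big)\ln x-\sum_{n\geqslant2}\frac{\ln(n^2-1)}{n^2}
+O(\sqrt x).
\end{equation}
Finally, $B(c\beta/r_1^2)=\ln[\pi^2r_1^2/(c\delta^2)]-\ln x+O(x)$.

We insert these three results and Eq.~(\ref{eq:levels}) into
Eq.~(\ref{eq:Nstar}). The coefficient of $\ln x$ in $\beta N_*$ is
\begin{equation}
\frac32\bar r^2+\frac{\delta^2}{12}-\frac{\delta^2}{2\pi^2}-r_1^2
=\frac{S}{16\pi}.
\end{equation}
The constant terms add up to $Q$, and the remainder is $O(b^2\sqrt x)$. Dividing
by $\beta=\lambda^2/(4\pi)$ gives Eq.~(\ref{eq:expansion}).

\end{document}
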